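\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Optimal growth in the $p$-obstacle problem]{Optimal growth in the obstacle problem for the $p$-Laplacian by comparison with cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Andersson, Lindgren and Shahgholian on the optimal growth of solutions to the $p$-obstacle problem at free boundary points. It covers all $1<p<\infty$, all $C^{1,\beta}$ obstacles with $0<\beta\le1$ and all bounded inhomogeneities. Small and large gradients are treated at once: we subtract the tangent plane of the obstacle and compare the energy of the difference with that of cones. No estimate from elliptic regularity theory is quoted. The tools are the inequalities of Sobolev and Poincar\'e.
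\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem formulation}
Let $n\ge2$ and $1<p<\infty$. Given an obstacle $\phi\in C^{1,\beta}(B_1)$ and an inhomogeneity $f\in L^\infty(B_1)$ on the unit ball of $\R^n$, let $u$ minimize
\begin{equation}\label{eq:energy}
\int_{B_1}\frac{|\nabla v|^p}{p}+fv\,dx
\end{equation}
over the functions $v\ge\phi$ with prescribed boundary values. We are concerned with the rate at which $u$ separates from $\phi$ at the free boundary $\Gamma=\dd\{u>\phi\}\cap B_1$.

Andersson, Lindgren and Shahgholian \cite{ALS} showed that this rate is $r^{1+\alpha}$, where
\begin{equation}\label{eq:alpha}
\alpha=\min\Big(\frac1{p-1},\beta\Big)\ \text{ in general},\qquad \alpha=\beta\ \text{ if } f\equiv0.
\end{equation}
In particular, the growth is quadratic when $f\equiv0$ and $\phi\in C^{1,1}$, although $p$-harmonic functions need not be $C^{1,1}$. The purpose of this note is to derive their theorem directly from the minimality of $u$.

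\subsection{Known results}
For $p=2$ the $C^{1,1}$ regularity goes back to Frehse \cite{Fre}, and quadratic growth is a well known consequence of Harnack's inequality, see \cite{Caf}. For general $p$, Kilpel\"ainen and Zhong \cite{KZ} proved the analogous growth estimate for H\"older continuous obstacles.

The proof in \cite{ALS} distinguishes two regimes at a point $y\in\Gamma$. If $|\nabla u(y)|<r^\alpha$, it uses the weak Harnack inequality and the supremum estimate for the $p$-Laplacian. Otherwise it uses the $C^{1,\tau}$ theory of the $p$-obstacle problem \cite{Nor,Lin} to find a ball in which the operator is uniformly elliptic with H\"older coefficients, and then the theory of the linear obstacle problem \cite{CK}. The remaining radii are treated separately. The same division into small and large gradients appears in the later extensions to fully nonlinear operators \cite{dSV} and to singular lower order terms \cite{ATV}. The proof below needs neither this division nor any of these four results.

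The techniques we use have a long history. The function $G$ below is a shifted $N$-function in the sense of Diening and Ettwein \cite{DE}, and Harnack inequalities under such growth conditions are due to Lieberman \cite{Lie}. Estimates for the deviation from a plane that are uniform in its slope are central in the work of Imbert and Silvestre \cite{IS} on non-divergence equations. For a plane of unit slope and the $p(x)$-Laplacian, see \cite[Lemma 4.1]{FL}. Our level set arguments adapt those of De Giorgi \cite{DG} and Stampacchia \cite{Sta}. The weighted maximum and the chain of balls come from the proofs of Harnack's inequality in \cite{KS,DT,DiB}. The phrase ``comparison with cones'' is borrowed from \cite{CEG}, where it denotes a pointwise property. What we add is the observation that the obstacle problem reduces to the single inequality \eqref{eq:cone}, in which the slope does not appear, together with a short way from that inequality to the theorem.

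\subsection{Main idea}
Let $w$ be the rescaled difference between $u$ and the tangent plane of $\phi$, and let $a$ be the rescaled slope of that plane. Then $w$ minimizes an energy with integrand comparable to $G(|\nabla w|)$, where $G(t)=(|a|+t)^{p-2}t^2$. If we cut $w$ off with a cone of slope $S$, we find that the average of $G(|\nabla w|)$ over the set where the cut is made is at most $CG(S)$. Since the same $G$ stands on both sides, it can be removed, and $a$ disappears with it. Three choices of cone then bound $w$ by its value at the contact point.

\section{The elliptic problem}

We call $u\in W^{1,p}(B_1)$ a solution of the $p$-obstacle problem if $u\ge\phi$ and $u$ minimizes \eqref{eq:energy} among all $v\ge\phi$ with $v-u\in W^{1,p}_0(B_1)$. As the definition of $\Gamma$ presupposes, $u$ is taken to be continuous in $B_1$ (see the Appendix). Thus $u=\phi$ on $\Gamma$. The letters $c$ and $C$ denote positive constants that depend only on $n$ and $p$.

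\begin{thm}\label{thm:main}
Let $p\in(1,\infty)$ and $\beta\in(0,1]$, and let $\alpha$ be given by \eqref{eq:alpha}. Let $u$ solve the $p$-obstacle problem in $B_1$, with
$$
\|\phi\|_{C^{1,\beta}(B_1)}\le N,\qquad \|f\|_{L^\infty(B_1)}\le L,\qquad \Lambda=(N^{p-1}+L)^{\frac1{p-1}}.
$$
Then $u$ is differentiable at every $y\in\Gamma$, with $\nabla u(y)=\nabla\phi(y)$, and for $0<r<1-|y|$
\begin{equation}\label{eq:main}
\sup_{x\in B_r(y)}|u(x)-u(y)-(x-y)\cdot\nabla u(y)|\le \frac{C\Lambda\, r^{1+\alpha}}{(1-\tau)^{m}},
\qquad \tau=\frac r{1-|y|}.
\end{equation}
Here $C$ and $m$ depend only on $n$ and $p$. The same bound, with $C+1$ in place of $C$, holds for $\sup_{B_r(y)}|u-\phi|$.
\end{thm}

If $y\in B_{1/2}$ and $r<1/2$, then $\tau<2r$. So for $r\le1/4$, or for $r$ up to any fixed number less than $1/2$, the right-hand side is a constant times $\Lambda r^{1+\alpha}$. This is Theorem 1 of \cite{ALS}. The arXiv version of that paper states the estimate with one constant for all $r<1/2$. Section \ref{sec:radii} shows that this cannot hold when $B_r(y)$ almost touches $\dd B_1$, so a factor like $(1-\tau)^{-m}$ is necessary.

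\begin{proof}
We may assume that $N>0$. Fix $y\in\Gamma$ and $0<R<1-|y|$.

\medskip
\noindent{\bf Step 1: Subtracting the tangent plane.}
Let $\ell(x)=\phi(y)+(x-y)\cdot\nabla\phi(y)$ and $K=\Lambda R^{1+\alpha}$. For $x\in\overline{B_1}$ put
$$
w(x)=2+\frac{(u-\ell)(y+Rx)}{K},\qquad h(x)=\frac{R^p}{K^{p-1}}f(y+Rx),\qquad a=\frac RK\nabla\phi(y).
$$
Since $|\phi-\ell|\le NR^{1+\beta}\le K$ in $B_R(y)$, the obstacle, rescaled in the same way as $u$, takes values in $[1,3]$. Hence $w\ge1$, while $w(0)=2$. Our aim is to prove
\begin{equation}\label{eq:goal}
(1-|x|)^m\,w(x)\le C\qquad\text{in }B_1 .
\end{equation}

The function $w$ minimizes $\int_{B_1}\frac1p|a+\nabla v|^p+hv\,dx$ among the functions $v$ that lie above the rescaled obstacle and have the same boundary values as $w$. All of these have the same $\int_{B_1}\nabla v\,dx$. So $w$ also minimizes $\int_{B_1}F(\nabla v)+hv\,dx$, where
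\begin{equation}\label{eq:F}
F(\xi)=\tfrac1p|a+\xi|^p-\tfrac1p|a|^p-|a|^{p-2}a\cdot\xi .
\end{equation}
By the calculus inequality in Proposition \ref{prop:F},
$$
c\,G(|\xi|)\le F(\xi)\le C\,G(|\xi|),\qquad G(t)=(|a|+t)^{p-2}t^2 .
$$
Set $q=\min(p,2)>1$, and note that $G(t)/t^q$ is non-decreasing.

The choice of $\alpha$ ensures that $|h|\le2G(1)$. This is trivial if $f\equiv0$. Otherwise $|h|\le R^{1-\alpha(p-1)}\le1$, which suffices when $p\ge2$. When $p<2$ we use $\alpha\le1$ and $1+|a|\le2R^{-\alpha}$ to get $|h|\le R^{\alpha(2-p)}\le2(1+|a|)^{p-2}$.

\medskip
\noindent{\bf Step 2: Comparison with cones.}
Let $B\subset B_1$ be a ball, let $S\ge1$, and let $\psi$ be Lipschitz with $|\nabla\psi|\le S$. Suppose that
$$
\text{either}\quad z=\psi-w,\qquad\text{or}\quad z=w-\psi\ \text{ and }\ \psi\ge3,
$$
and that $z\le0$ on $\dd B$ and $z\le S$ in $B$. We claim that the set $E=B\cap\{z>0\}$ satisfies
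\begin{gather}
\int_E|\nabla w|^q\,dx\le CS^q|E|,\label{eq:cone}\\
\sup_B z\le CS|E|^{1/n}.\label{eq:density}
\end{gather}

In both cases, replacing $w$ by $\psi$ on $E$ gives an admissible function. Therefore
$$
c\int_EG(|\nabla w|)\,dx\le\int_EF(\nabla\psi)+|h|z\,dx\le C\big(G(S)+SG(1)\big)|E|\le CG(S)|E|.
$$
Since $(t/S)^q\le1+G(t)/G(S)$ for all $t\ge0$, this proves \eqref{eq:cone}.

For $k\ge0$ the function $z-k$ satisfies the same hypotheses, with $\psi$ shifted by a constant. Writing $E_k=B\cap\{z>k\}$, we get $\int_{E_k}|\nabla z|\,dx\le CS|E_k|$ from \eqref{eq:cone}. The inequalities of H\"older and Sobolev now give, for $t>0$,
$$
t\,|E_{k+t}|\le\int_B(z-k)_+\,dx\le C|E_k|^{1/n}\int_{E_k}|\nabla z|\,dx\le C_0S|E_k|^{1+1/n}.
$$
Let $k_0=0$ and $k_{j+1}=k_j+2C_0S(2^{-j}|E|)^{1/n}$. By induction $|E_{k_j}|\le2^{-j}|E|$. Hence $z\le\lim k_j=CS|E|^{1/n}$ in $B$, which is \eqref{eq:density}.

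\medskip
\noindent{\bf Step 3: From a portion of a ball to the whole ball.}
For $x\in B_1$ write $B(x)=B_\rho(x)$, where $\rho=(1-|x|)/4$. We claim that for every $\theta\in(0,1]$ there is $\delta(\theta)\in(0,1)$, depending only on $\theta$, $n$ and $p$, such that
\begin{equation}\label{eq:spread}
|B(x)\cap\{w\ge M\}|\ge\theta|B(x)|\quad\Longrightarrow\quad w\ge\delta(\theta)M\ \text{ in }\overline{B(x)} .
\end{equation}

Fix $\bar x\in\overline{B(x)}$ and put $B'=B_{2\rho}(x)$. Consider any $k$ with $w(\bar x)\le k\le M/4$, so that in particular $k\ge1$. We show that the layer $D_k=B'\cap\{2k<w<4k\}$ fills a fixed portion of $B'$.

Apply \eqref{eq:density} in $B_\rho(\bar x)\subset B'$ with
$$
\psi=2k\big(1-|\cdot-\bar x|/\rho\big),\qquad S=2k/\rho,\qquad z=\psi-w .
$$
As $z(\bar x)\ge k$, we find that $|B'\cap\{w\le2k\}|\ge c\rho^n$. By assumption, also $|B'\cap\{w\ge4k\}|\ge\theta|B_\rho|$. The function $v=\min\{(w-2k)_+,2k\}$ equals $0$ on the first set and $2k$ on the second, so on one of them it differs from its mean $v_{B'}$ by at least $k$. By Poincar\'e's inequality,
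$$
c\theta k\rho^n\le\int_{B'}|v-v_{B'}|\,dx\le C\rho\int_{D_k}|\nabla w|\,dx .
$$
Next apply \eqref{eq:cone} in $B_{3\rho}(x)$ with
$$
\psi=4k\big(3-|\cdot-x|/\rho\big),\qquad S=4k/\rho\ge12k,\qquad z=\psi-w .
$$
Here $\psi\ge4k$ in $B'$, so $D_k\subset E$, and H\"older's inequality yields
$$
\rho\int_{D_k}|\nabla w|\,dx\le Ck\rho^{n/q}|D_k|^{1-1/q}.
$$
Comparing the two integral estimates, we obtain $|D_k|\ge c\,\theta^{q/(q-1)}|B'|$.

The layers with $k=2^jw(\bar x)$, $j=0,1,\dots$, are disjoint subsets of $B'$. Hence at most $J=J(\theta,n,p)$ of these values of $k$ satisfy $k\le M/4$. Thus $2^Jw(\bar x)>M/4$, and \eqref{eq:spread} holds with $\delta(\theta)=2^{-J-2}$.

\medskip
\noindent{\bf Conclusion:}
Let $\delta_0=\delta((2/5)^n)$ and define $m>0$ by $(4/5)^m=\delta_0$. Let $x_0\in B_1$ be a maximum point of $(1-|x|)^mw(x)$, and put $d=1-|x_0|$ and $M=w(x_0)$. To prove \eqref{eq:goal} we must bound $d^mM$, and we may assume that $M\ge6$.

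By the choice of $x_0$ we have $w\le2^mM$ in $\overline{B(x_0)}$. So \eqref{eq:density} applies in $B(x_0)$ with
$$
\psi=M/2+S|\cdot-x_0|,\qquad S=2^{m+2}M/d,\qquad z=w-\psi .
$$
As $z(x_0)=M/2$, it shows that $w\ge M/2$ on a portion $\theta_1=\theta_1(n,p)>0$ of $B(x_0)$. By \eqref{eq:spread}, $w\ge\delta(\theta_1)M/2$ in $\overline{B(x_0)}$.

We now move towards the origin. As long as $0\notin\overline{B(x_j)}$, let $x_{j+1}$ be the point where the segment from $x_j$ to $0$ meets $\dd B(x_j)$. Then $1-|x_{j+1}|=\frac54(1-|x_j|)$. The ball with diameter $[x_j,x_{j+1}]$ lies in $B(x_j)\cap B(x_{j+1})$ and fills the portion $(2/5)^n$ of $B(x_{j+1})$. By \eqref{eq:spread}, a lower bound for $w$ in $\overline{B(x_j)}$ therefore passes to $\overline{B(x_{j+1})}$ at the cost of a factor $\delta_0$. The process stops after $\nu\ge0$ steps, where $(5/4)^\nu d\le1$, that is, $\delta_0^\nu\ge d^m$. Consequently
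$$
2=w(0)\ge\tfrac12\delta_0^{\nu}\,\delta(\theta_1)M\ge\tfrac12\delta(\theta_1)\,d^mM,
$$
and \eqref{eq:goal} is proved.

Finally, given $r<1-|y|$, choose $R=2r/(1+\tau)$. Then $R<1-|y|$, $R\le2r$ and $1-r/R=(1-\tau)/2$. Since $|w-2|\le w$, it follows from \eqref{eq:goal} that
$$
\sup_{B_r(y)}|u-\ell|\le C(1-\tau)^{-m}K\le C(1-\tau)^{-m}\Lambda r^{1+\alpha}.
$$
Letting $r\to0$ shows that $u$ is differentiable at $y$ with $\nabla u(y)=\nabla\phi(y)$, so this is \eqref{eq:main}. The bound for $u-\phi$ follows because $|\phi-\ell|\le\Lambda r^{1+\alpha}$ in $B_r(y)$.
\end{proof}

\section{The range of radii}\label{sec:radii}
The following example is not needed for the proof. It shows that the factor $(1-\tau)^{-m}$ cannot be dropped from \eqref{eq:main}, even if $y\in B_{1/2}$ and $r<1/2$. Take $p=2$, $f\equiv0$, $\beta=1$, and for $0<\e<1/4$ let
$$
u(x)=\operatorname{Re}\frac1{1+\e-x_1-ix_2},\qquad y=(\tfrac12-\e)e_1,\qquad r=\tfrac12-\e .
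$$
This function is positive and harmonic near $\overline{B_1}$, and its $C^2$ norm in $B_{3/4}$ is bounded independently of $\e$. Define
$$
\phi(x)=u(y)+(x-y)\cdot\nabla u(y)-A|x-y|^2 .
$$
For a large $A$ independent of $\e$ we have $\phi<u$ in $B_1\setminus\{y\}$. Indeed, in $B_{1/4}(y)$ this follows from Taylor's formula, and outside this ball $\phi<0$. Hence $u$ solves the obstacle problem with $\Gamma=\{y\}$, and $N$ stays bounded as $\e\to0$. However,
$$
\sup_{B_r(y)}u\ge u\big((1-2\e)e_1\big)=\frac1{3\e}\to\infty .
$$

\section{Appendix}
We collect here the standard facts used above. The first is qualitative: if $\phi\in C^{1,\beta}(B_1)$ and $f\in L^\infty(B_1)$, then a minimizer in the $p$-obstacle problem has a representative that is continuous in $B_1$. For $p>n$ this is Morrey's embedding, and for $p\le n$ see \cite{MZ}. No modulus of continuity enters the proof.

The inequalities of Sobolev and Poincar\'e were used on a ball $B$ of radius $\rho$ in the forms
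\begin{align*}
\|v\|_{L^{n/(n-1)}(B)}&\le C\|\nabla v\|_{L^1(B)},&&v\in W_0^{1,1}(B),\\
\|v-v_B\|_{L^1(B)}&\le C\rho\|\nabla v\|_{L^1(B)},&&v\in W^{1,1}(B).
\end{align*}

The last fact is well known, see for instance \cite{DE}. We include the proof.

\begin{prop}\label{prop:F}
For all $a,\xi\in\R^n$ with $\xi\ne0$, the function $F$ in \eqref{eq:F} satisfies
$$
c\,(|a|+|\xi|)^{p-2}|\xi|^2\le F(\xi)\le C\,(|a|+|\xi|)^{p-2}|\xi|^2 ,
$$
where $|a|^{p-2}a$ is read as $0$ when $a=0$.
\end{prop}
\begin{proof}
By homogeneity in $(a,\xi)$ we may assume that $|a|+|\xi|=1$. If $|\xi|\le1/3$, the segment from $a$ to $a+\xi$ lies in $\{1/3\le|\zeta|\le1\}$. There the eigenvalues $|\zeta|^{p-2}$ and $(p-1)|\zeta|^{p-2}$ of the Hessian of $|\zeta|^p/p$ lie between $c$ and $C$, and Taylor's formula gives the claim. The pairs $(a,\xi)$ with $|\xi|\ge1/3$ form a compact set. On this set $F$ is continuous in $(a,\xi)$, and it is positive because $|\zeta|^p$ is strictly convex.
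\end{proof}

\end{document}
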